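\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\IGW}{\mathsf{IGW}}
\newcommand{\T}{\intercal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[GW Gradient Flows for Log-Concave Targets]{Gromov--Wasserstein Gradient Flows for Log-Concave Targets: Well-Posedness and Optimal Convergence}
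\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inner product Gromov--Wasserstein (IGW) gradient flow of relative entropy was recently constructed for the standard Gaussian target and shown to converge exponentially fast. We treat every rotationally invariant log-concave target, with no smoothness or growth condition. We prove that the flow exists, is unique, and is the limit of the IGW--JKO scheme. For targets of full support we represent it by a McKean--Vlasov equation. For $\alpha$-strongly log-concave targets we then determine the exact worst-case distance to equilibrium, in relative entropy and in IGW, for every time, dimension, and initial entropy. The worst case is a Gaussian flow, and the entropy decays like $e^{-\alpha^2t}$. For the standard Gaussian this at least doubles the known exponent. The proof rests on a refinement of the Bakry--\'Emery inequality, which yields optimal log-Sobolev and Talagrand inequalities in the IGW geometry.
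\end{abstract}
\maketitle

\section{Introduction}

The Wasserstein gradient flow of the relative entropy $\sH(\cdot\|\pi)$ is well understood when $\pi$ is log-concave. It is unique, it is the limit of the Jordan--Kinderlehrer--Otto (JKO) scheme, and it describes the marginals of the Langevin diffusion \cite{JKO,AGS}. Under strong log-concavity it converges at least as fast as the corresponding Gaussian flow \cite{BE}.

Zhang, Goldfeld, Greenewald, Mroueh, and Sriperumbudur \cite{Z} introduced gradient flows for the inner product Gromov--Wasserstein (IGW) distance
\begin{equation}\label{eq:IGW}
\IGW(\mu,\nu)^2\coloneqq\inf\E\big|\langle X,X'\rangle-\langle Y,Y'\rangle\big|^2 .
\end{equation}
Here the infimum is over couplings $(X,Y)$ of $(\mu,\nu)$, and $(X',Y')$ is an independent copy. Their theory needs a convexity assumption, which Karumanchi, Goldfeld, Kato, and Zhang \cite{K} showed to fail for $\sH(\cdot\|\gamma)$ with $\gamma=\cN(0,I)$. The authors of \cite{K} constructed the flow of this functional nonetheless, represented it by a linear stochastic differential equation (SDE), and proved
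\begin{equation}\label{eq:old}
\sH(\rho_t\|\gamma)\le \sH(\rho_0\|\gamma)\exp\Big(-\frac{t}{2\max\{\lambda_{\max}(\Sigma_{\rho_0}),1\}}\Big),
\end{equation}
where $\Sigma_\rho$ is the second moment matrix of $\rho$. Their representation uses a closed equation for $\Sigma_{\rho_t}$ that is special to the Gaussian. In \cite[Section 7]{K} they ask whether existence and a probabilistic representation extend to rotationally invariant log-concave targets, and they suggest a McKean--Vlasov equation.

\subsection{Contributions}
We answer this question and replace \eqref{eq:old} by an optimal bound.

First, for every rotationally invariant log-concave $\pi$ and every $\rho_0$ with finite entropy and second moment, we show that there is exactly one IGW gradient flow. It depends on $\rho_0$ in a locally Lipschitz way, and the IGW--JKO scheme converges to it in $\W_2$ without passing to subsequences. We use no convexity along IGW geodesics.

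Next, we derive the nonlinear Fokker--Planck equation (FPE) of the flow. When $\pi$ has full support, we obtain a McKean--Vlasov representation, which a linear change of variables turns into an equation with additive noise.

Finally, we study convergence. Put
\begin{equation}\label{eq:h}
h(z)\coloneqq\tfrac12\big(z-\log(1+z)\big),\qquad z\ge0,
\end{equation}
and let $\pi$ be $\alpha$-strongly log-concave. If $\sH(\rho_0\|\pi)=h(z_0)$, we prove that
\[
\sH(\rho_t\|\pi)\le h(z_t),\qquad \IGW(\rho_t,\pi)\le z_t/\alpha,\qquad\text{where}\quad z_te^{z_t}=z_0e^{z_0-\alpha^2t/2}.
\]
For each $\alpha$, $z_0$, and dimension, a Gaussian flow attains both bounds at all times. For $\pi=\gamma$ the resulting entropy exponent is $1$, whereas the exponent in \eqref{eq:old} is at most $1/2$ and degrades with $\rho_0$. We also extend \eqref{eq:old} to targets satisfying a log-Sobolev inequality, and we prove an $O(1/t)$ bound for all targets.

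\subsection{Related literature}
The closest works are \cite{Z,K}. The scheme and the mobility operator are from \cite{Z}. The use of the entropy chain rule and of spectral bounds on $\Sigma_{\rho_t}$ follows \cite{K}. Burger et al.\ \cite{B} study flows in a different covariance-dependent geometry, with sharp rates for Gaussian targets. Our change of variables \eqref{eq:G} is their adapted square root, applied to the second moment matrix.

Our main tool is Proposition \ref{prop:LSI}. For the Gaussian and nonnegative parameters, it is a form of Dembo's log-determinant inequality \cite{Dem}; see also \cite{ELS,ES}. Other dimensional refinements for non-Gaussian measures appear in \cite{BGG}. A related gain from symmetry, at the level of the Poincar\'e inequality, underlies \cite{CFM}. The strategy of applying Bochner's formula to an extremal function goes back to Rothaus \cite{R1,R2}. We combine it with the second variation and with polarization \cite{BS}. The passage from a log-Sobolev to a transport inequality is the argument of Otto and Villani \cite{OV}.

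\subsection{Organization}
Section \ref{sec:bg} collects background. Section \ref{sec:flow} states the well-posedness theorem, and Section \ref{sec:main} states the representation and convergence results. Their proofs occupy Sections \ref{sec:pf1} and \ref{sec:pf2}, respectively. Section \ref{sec:disc} lists what remains open.

\section{Background and Preliminaries}\label{sec:bg}

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm. For matrices, $\langle A,B\rangle=\tr(A^\T B)$, the norm $\|\cdot\|$ is the Frobenius norm, and $\preceq$ is the semidefinite order. The space $\cP_2$ consists of the probability measures on $\R^d$ with finite second moment, and $\W_2$ is the $2$-Wasserstein distance. We set $\Sigma_\rho=\int xx^\T d\rho$ and $\|v\|_\rho^2=\int|v|^2d\rho$.

Throughout, $\pi=e^{-V}dx$ is a probability measure, where $V:\R^d\to(-\infty,\infty]$ is convex, lower semicontinuous, and invariant under orthogonal maps. The interior $\Omega$ of $\{V<\infty\}$ is either $\R^d$ or a centered ball. On $\Omega$, we write $\nabla V$ for the subgradient of least norm. We call $\pi$ \emph{$\alpha$-strongly log-concave} if $V-\frac\alpha2|x|^2$ is convex. In that case
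\begin{equation}\label{eq:radial}
\nabla V(x)=\theta(|x|)\,x\quad\text{with }\theta\ge\alpha,
\end{equation}
and \eqref{eq:radial} always holds with $\alpha=0$. We abbreviate $\sH(\rho)=\sH(\rho\|\pi)$, which equals $\int\log\frac{d\rho}{d\pi}\,d\rho$ if $\rho\ll\pi$ and $+\infty$ otherwise.

\subsection{Subdifferential calculus}
Let $\cD$ be the set of $\rho\in\cP_2$ with $\sH(\rho)<\infty$ for which some $w_\rho\in L^2(\rho;\R^d)$ satisfies
\begin{equation}\label{eq:score}
\int\langle w_\rho,\xi\rangle\,d\rho=\int\big(\langle\nabla V,\xi\rangle-\dv\xi\big)\,d\rho\qquad\forall\,\xi\in C_c^\infty(\Omega;\R^d).
\end{equation}
Equivalently, $g=d\rho/d\pi$ lies in $W^{1,1}_{\rm loc}(\Omega)$ and $\nabla g=gw_\rho$. For $\rho\in\cD$, define
\[
J_\rho\coloneqq\int w_\rho w_\rho^\T\,d\rho,\qquad M_\rho\coloneqq\int xw_\rho^\T\,d\rho .
\]
Thus $\tr J_\rho$ is the relative Fisher information.

Call $(\rho_t,v_t)_{t\ge0}$ \emph{admissible} if $t\mapsto\rho_t\in\cP_2$ is $\W_2$-continuous, $\|v_t\|_{\rho_t}^2$ is locally integrable on $[0,\infty)$, and $\partial_t\rho_t+\dv(\rho_tv_t)=0$ in distributions on $(0,\infty)\times\R^d$. We use four facts from \cite{AGS}.

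\begin{enumerate}
\item[(F1)] Let $\rho\in\cD$, $\rho'\in\cP_2$, and $A\succ0$. If the coupling $(X,X')$ of $(\rho,\rho')$ minimizes $\E\langle X-X',A(X-X')\rangle$, then $\sH(\rho')\ge\sH(\rho)+\E\langle w_\rho(X),X'-X\rangle$.
\item[(F2)] If $(\rho_t,v_t)$ is admissible, $\rho_t\in\cD$ for a.e.\ $t$, and $\tr J_{\rho_t}$ is locally integrable, then $\sH(\rho_t)$ is locally absolutely continuous on $[0,\infty)$, with derivative $\int\langle w_{\rho_t},v_t\rangle\,d\rho_t$.
\item[(F3)] For two admissible pairs, $\frac{d}{dt}\W_2^2(\rho_t,\rho'_t)=2\E\langle X-X',v_t(X)-v_t'(X')\rangle$ for a.e.\ $t$, where $(X,X')$ is a $\W_2$-optimal coupling.
\item[(F4)] On bounded time intervals, an admissible $\rho_t$ is the law of a process $Z_t$ with absolutely continuous paths and $\dot Z_t=v_t(Z_t)$.
\end{enumerate}

For (F1) with $A=I$, see Sections 9.4 and 10.1.1 and Theorem 10.4.9 of \cite{AGS}. These results hold for every log-concave reference measure, so the general case follows by the substitution $x\mapsto A^{1/2}x$. For (F2) see Corollary 2.4.10 and Section 10.1.2, for (F3) see Proposition 8.4.6 and Theorem 8.4.7, and for (F4) see Theorem 8.2.1. The velocities need not be tangent, because $w_\rho$ and optimal displacements are.

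\subsection{Inner product Gromov--Wasserstein distance}
The cost of a coupling in \eqref{eq:IGW} equals
\begin{equation}\label{eq:cost}
\|\Sigma_\mu\|^2+\|\Sigma_\nu\|^2-2\|K\|^2,\qquad K=\E XY^\T .
\end{equation}
The integrand in \eqref{eq:IGW} is continuous and nonnegative. Hence optimal couplings exist, and $\IGW$ is weakly lower semicontinuous. We call $\nu$ \emph{aligned} with $\mu$ if $K$ is symmetric positive semidefinite for some optimal coupling. By polar decomposition, some orthogonal image of $\nu$ is aligned with $\mu$.

\subsection{IGW gradient flows}
The IGW--JKO scheme of \cite{Z} with step $\tau>0$ starts from $\rho^\tau_0=\rho_0$. It takes $\rho^\tau_k$ to be any minimizer of
\[
\rho\mapsto\sH(\rho)+\frac1{2\tau}\IGW^2(\rho,\rho^\tau_{k-1})
\]
that is aligned with $\rho^\tau_{k-1}$. Such minimizers exist. Indeed, the objective is weakly lower semicontinuous and orthogonally invariant, and \eqref{eq:cost} bounds the second moment on its sublevel sets. We set $\bar\rho^\tau_0=\rho_0$ and $\bar\rho^\tau_t=\rho^\tau_k$ for $t\in((k-1)\tau,k\tau]$.

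The mobility operator of \cite{Z} is $\cL_\rho[v](x)=2\Sigma_\rho v(x)+2\big(\int yv(y)^\T d\rho(y)\big)x$.

\begin{definition}\label{def:flow}
An \emph{IGW gradient flow} of $\sH$ is an admissible pair $(\rho_t,v_t)$ such that, for a.e.\ $t$, we have $\rho_t\in\cD$, the matrix $\int xv_t^\T d\rho_t$ is symmetric, and $\cL_{\rho_t}[v_t]=-w_{\rho_t}$.
\end{definition}

For $\pi=\gamma$, the curve constructed in \cite{K} has these properties; see Section 6.1 and Lemma 6.1 there. Along a flow we write $\Sigma_t,w_t,M_t$ for $\Sigma_{\rho_t},w_{\rho_t},M_{\rho_t}$.

\section{IGW Gradient Flow for Relative Entropy}\label{sec:flow}

\begin{theorem}[Well-posedness]\label{thm:wp}
Let $\rho_0\in\cP_2$ satisfy $\sH(\rho_0)<\infty$.
\begin{enumerate}
\item[(i)] There is exactly one IGW gradient flow $(\rho_t)_{t\ge0}$ starting from $\rho_0$.
\item[(ii)] For every $T$ and every choice of minimizers, $\sup_{t\le T}\W_2(\bar\rho^\tau_t,\rho_t)\to0$ as $\tau\to0$.
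\item[(iii)] If $\sH(\rho)+\tr\Sigma_\rho\le E$ for both $\rho=\rho_0$ and $\rho=\rho_0'$, then the corresponding flows satisfy $\sup_{t\le T}\W_2(\rho_t,\rho_t')\le C\,\W_2(\rho_0,\rho_0')$, with $C=C(\pi,E,T)$.
\end{enumerate}
\end{theorem}

The proof uses three lemmas. The first allows us to dispense with growth conditions on $V$.

\begin{lemma}[Integration by parts]\label{lem:ibp}
Let $\rho\in\cD$, and let $\xi$ be a Lipschitz vector field with $\langle\xi(x),x\rangle\ge0$ for all $x$. Then
\[
\int\langle w_\rho,\xi\rangle\,d\rho\ge\int\big(\langle\nabla V,\xi\rangle-\dv\xi\big)\,d\rho\ge-\int\dv\xi\,d\rho .
\]
The matrix $M_\rho$ is symmetric. If $\pi$ is $\alpha$-strongly log-concave with $\alpha\ge0$, then $M_\rho\succeq\alpha\Sigma_\rho-I$. If $\Omega=\R^d$, then $M_\rho=\int x\nabla V^\T d\rho-I$.
\end{lemma}

\begin{lemma}[Spectral control]\label{lem:spec}
For each $E$ there is $c>0$ such that $\sH(\rho)+\tr\Sigma_\rho\le E$ implies $\Sigma_\rho\succeq cI$.
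\end{lemma}

For $\rho\in\cD$, define the \emph{IGW entropy dissipation}
\begin{equation}\label{eq:D}
\sD(\rho)\coloneqq\tfrac12\tr\big(\Sigma_\rho^{-1}J_\rho\big)-\tfrac14\tr\big((\Sigma_\rho^{-1}M_\rho)^2\big).
\end{equation}
Projecting $w_\rho$ onto the linear fields in $L^2(\rho;\R^d)$ gives
\begin{equation}\label{eq:schur}
J_\rho\succeq M_\rho\Sigma_\rho^{-1}M_\rho,\qquad\text{and hence}\qquad\sD(\rho)\ge\frac{\tr J_\rho}{4\lambda_{\max}(\Sigma_\rho)} .
\end{equation}

\begin{lemma}[Dissipation]\label{lem:diss}
Along an IGW gradient flow, $\Sigma_t\succ0$, and both $\Sigma_t$ and $\sH(\rho_t)$ are locally absolutely continuous. For a.e.\ $t$,
\begin{gather}
2\Sigma_tv_t+\dot\Sigma_tx=-w_t,\qquad \frac{d}{dt}\Sigma_t^2=-M_t,\label{eq:flow}\\
-\frac{d}{dt}\sH(\rho_t)=\sD(\rho_t)=2\int\langle v_t,\Sigma_tv_t\rangle\,d\rho_t+\tfrac12\|\dot\Sigma_t\|^2.\label{eq:diss}
\end{gather}
\end{lemma}

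\section{Main Results}\label{sec:main}

In this section, $(\rho_t)$ is the flow from Theorem \ref{thm:wp}.

\subsection{Fokker--Planck equation and SDE representation}
For $\rho\in\cD$, let $B_\rho$ be the unique solution of $\Sigma_\rho B+B\Sigma_\rho=\frac12M_\rho$. It is symmetric. By \eqref{eq:flow}, $\dot\Sigma_t=-2B_{\rho_t}$, and the flow solves the nonlinear FPE
\begin{equation}\label{eq:FPE}
\partial_t\rho_t=\dv\Big(\tfrac12\Sigma_{\rho_t}^{-1}\big(\nabla\rho_t+\rho_t\nabla V\big)-\rho_t\,\Sigma_{\rho_t}^{-1}B_{\rho_t}x\Big)\quad\text{in }\Omega .
\end{equation}
When $\Omega$ is a ball, the continuity equation on $\R^d$ also encodes a no-flux boundary condition. For $\pi=\gamma$, we have $B_\rho=\frac14(I-\Sigma_\rho^{-1})$, which recovers the FPE of \cite{K}.

\begin{theorem}[McKean--Vlasov representation]\label{thm:SDE}
Suppose that $\Omega=\R^d$.
\begin{enumerate}
\item[(i)] The equation
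\begin{equation}\label{eq:SDE}
dX_t=\Sigma_{\mu_t}^{-1}\Big(B_{\mu_t}X_t-\tfrac12\nabla V(X_t)\Big)dt+\Sigma_{\mu_t}^{-1/2}dW_t,\qquad\mu_t=\mathrm{Law}(X_t),
\end{equation}
with $X_0\sim\rho_0$, has a strong solution with $\mu_t=\rho_t$ for all $t$. It is pathwise unique among solutions for which $\mu_t$ is $\W_2$-continuous, has finite entropy, and has locally integrable Fisher information.
\item[(ii)] There are deterministic orthogonal matrices $O_t$ and a Brownian motion $\widetilde W$ such that $X_t=O_tP_tY_t$, where $Y_0=\Sigma_0^{1/2}X_0$ and
\begin{equation}\label{eq:Y}
dY_t=-\tfrac12P_t\nabla V(P_tY_t)\,dt+d\widetilde W_t,\qquad P_t=\big(\E Y_tY_t^\T\big)^{-1/4}.
\end{equation}
\end{enumerate}
\end{theorem}

Since $\IGW$ does not see $O_t$, the additive-noise equation \eqref{eq:Y} describes the flow completely in the IGW geometry.

\subsection{Optimal exponential convergence}
Recall $h$ from \eqref{eq:h}. It is an increasing bijection of $[0,\infty)$, with $h'(z)=\frac{z}{2(1+z)}$.

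\begin{theorem}[Optimal decay]\label{thm:opt}
Let $\pi$ be $\alpha$-strongly log-concave with $\alpha>0$. Define $z_t\ge0$ by $h(z_0)=\sH(\rho_0)$ and $z_te^{z_t}=z_0e^{z_0-\alpha^2t/2}$. Then, for all $t\ge0$,
\[
\sH(\rho_t)\le h(z_t)\le\tfrac14z_0^2e^{2z_0}\,e^{-\alpha^2t},\qquad\IGW(\rho_t,\pi)\le\frac{z_t}{\alpha}.
\]
If $\pi=\cN(0,\alpha^{-1}I)$ and $\rho_0=\cN\big(0,\alpha^{-1}(I+z_0e_1e_1^\T)\big)$, then $\sH(\rho_t)=h(z_t)$ and $\IGW(\rho_t,\pi)=z_t/\alpha$ for all $t$.
\end{theorem}

Since $e^{\alpha^2t}h(z_t)\to\frac14z_0^2e^{2z_0}$, both the exponent and the prefactor are optimal. The theorem follows from a static inequality. Define $\Theta:[0,\infty)\to[0,\frac14)$ by
\[
\Theta(h(z))\coloneqq h'(z)^2 .
\]
Then $\Theta'(h(z))=(1+z)^{-2}$. So $\Theta$ is increasing, concave, and subadditive, and $\Theta(s)\le s$.

\begin{theorem}[IGW log-Sobolev inequality]\label{thm:LSI}
If $\pi$ is $\alpha$-strongly log-concave with $\alpha>0$, then $\sD(\rho)\ge\alpha^2\,\Theta(\sH(\rho))$ for all $\rho\in\cD$.
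\end{theorem}

\begin{corollary}[IGW Talagrand inequality]\label{cor:T}
Under the same assumption, $h\big(\alpha\,\IGW(\rho,\pi)\big)\le\sH(\rho)$ for all $\rho\in\cP_2$.
\end{corollary}

The Gaussians in Theorem \ref{thm:opt} give equality in both statements, at every value of the entropy. Using \eqref{eq:schur} and the usual log-Sobolev inequality separately loses a factor of two near equilibrium. We avoid this loss through the following inequality, which credits the matrix $M_\rho$ directly. Set
\[
a(b)\coloneqq1+2\max\{b,0\},\qquad c(b)\coloneqq\begin{cases}h(2b),&b\ge0,\\ b^2,&b\le0.\end{cases}
\]

\begin{proposition}[Refined Bakry--\'Emery inequality]\label{prop:LSI}
Let $\pi$ be $1$-strongly log-concave and let $\rho\in\cD$. In every orthonormal basis, and for all $b_1,\dots,b_d\ge-\frac12$,
\begin{equation}\label{eq:refined}
\sH(\rho)\le\sum_{i=1}^d\Big(\frac{a(b_i)}2(J_\rho)_{ii}-b_i(M_\rho)_{ii}+c(b_i)\Big).
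\end{equation}
\end{proposition}

The choice $b=0$ is the Bakry--\'Emery inequality.

\subsection{Convergence for general targets}

\begin{theorem}\label{thm:gen}
For every $\pi$, the quantity $L\coloneqq\sup_{t\ge0}\lambda_{\max}(\Sigma_t)$ is finite, and $\sH(\rho_t)=O(1/t)$. If $\pi$ satisfies the log-Sobolev inequality $2\alpha\sH(\rho)\le\tr J_\rho$ on $\cD$, then
\[
\sH(\rho_t)\le\sH(\rho_0)\,e^{-\alpha t/(2L)}.
\]
If $\pi$ is $\alpha$-strongly log-concave with $\alpha>0$, then $L\le\max\{\lambda_{\max}(\Sigma_0),1/\alpha\}$.
\end{theorem}

For $\pi=\gamma$, this theorem contains \eqref{eq:old}.

\section{Proofs for Section \ref{sec:flow}}\label{sec:pf1}

\subsection{Proof of Lemma \ref{lem:ibp}}
By mollification, \eqref{eq:score} holds for Lipschitz fields with compact support in $\Omega$. Apply it to $\chi_n\xi$, where $\chi_n\uparrow1$ are radially nonincreasing cutoffs in $\Omega$:
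\[
\int\chi_n\langle w_\rho,\xi\rangle\,d\rho=\int\chi_n\big(\langle\nabla V,\xi\rangle-\dv\xi\big)\,d\rho-\int\langle\nabla\chi_n,\xi\rangle\,d\rho .
\]
We have $\langle\nabla\chi_n,\xi\rangle\le0$, and $\langle\nabla V,\xi\rangle\ge0$ by \eqref{eq:radial}. Monotone and dominated convergence give the inequalities.

Taking $\xi=\pm Sx$ with $S$ skew-symmetric shows that $M_\rho$ is symmetric. Taking $\xi=\langle e,x\rangle e$ for unit vectors $e$ gives $M_\rho\succeq\int x\nabla V^\T d\rho-I\succeq\alpha\Sigma_\rho-I$. If $\Omega=\R^d$, choose $\chi_n(x)=\chi(x/n)$ with $\chi=1$ near $0$. The last integral in the display then tends to zero, so the first of these matrix inequalities is an equality. \qed

\subsection{Proof of Lemma \ref{lem:spec}}
The set $\{\sH(\rho)+\tr\Sigma_\rho\le E\}$ is weakly compact and consists of absolutely continuous measures. On its product with the unit sphere, the function $(\rho,e)\mapsto\int\langle e,x\rangle^2d\rho$ is positive and lower semicontinuous. It therefore has a positive minimum. \qed

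\subsection{Proof of Lemma \ref{lem:diss}}
By (F4), $\Sigma_t$ is locally absolutely continuous, and $\dot\Sigma_t=2\int xv_t^\T d\rho_t$ by the symmetry in Definition \ref{def:flow}. This gives the first identity in \eqref{eq:flow}. Multiplying it by $x^\T$ and integrating gives $\Sigma_t\dot\Sigma_t+\dot\Sigma_t\Sigma_t=-M_t$, which is the second.

The first identity also shows that $\|w_t\|_{\rho_t}^2$ is locally integrable, so (F2) applies. In particular, $\sH(\rho_t)<\infty$ and $\Sigma_t\succ0$ for all $t$. Eliminating $w_t$ from $-\int\langle w_t,v_t\rangle\,d\rho_t$ gives the last expression in \eqref{eq:diss}. Eliminating $v_t$ instead gives
\[
\tfrac12\tr(\Sigma_t^{-1}J_{\rho_t})+\tfrac12\tr(\Sigma_t^{-1}\dot\Sigma_tM_t).
\]
This equals $\sD(\rho_t)$, because $\Sigma_t^{-1}M_t\Sigma_t^{-1}=-\dot\Sigma_t\Sigma_t^{-1}-\Sigma_t^{-1}\dot\Sigma_t$. \qed

\subsection{Proof of Theorem \ref{thm:wp}}
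\subsubsection{Uniqueness and stability}
Consider two flows as in (iii). By \eqref{eq:flow} and Lemma \ref{lem:ibp}, $\frac d{dt}\|\Sigma_t\|^2=-\tr M_t\le d$. Lemma \ref{lem:spec} and \eqref{eq:diss} then give
\[
C^{-1}I\preceq\Sigma_t\preceq CI\ \text{ on }[0,T],\qquad\int_0^T\|v_t\|^2_{\rho_t}\,dt\le C .
\]
The same bounds hold for the second flow.

Let $(X,X')$ be the coupling of $(\rho_t,\rho_t')$ that is optimal in (F1) for $A=\Sigma_t$. Put
\[
Z=X-X',\qquad R=\E ZZ^\T,\qquad\Gamma=\Sigma_t-\Sigma_t' .
\]
Then $\langle\Sigma_t,R\rangle$ is the squared $\W_2$ distance between the images of $\rho_t$ and $\rho_t'$ under $\Sigma_t^{1/2}$. Applying (F3) to these images, and dropping the index $t$, we get
\[
\frac d{dt}\langle\Sigma,R\rangle=\langle\dot\Sigma,R\rangle+2\E\big\langle Z,\Sigma\big(v(X)-v'(X')\big)\big\rangle .
\]
By \eqref{eq:flow},
\[
2\Sigma\big(v(X)-v'(X')\big)=-\big(w(X)-w'(X')\big)-\dot\Sigma Z-\dot\Gamma X'-2\Gamma v'(X').
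\]
Two applications of (F1) give $\E\langle Z,w(X)-w'(X')\rangle\ge0$. Moreover, $\Gamma=R+\E(ZX'^\T+X'Z^\T)$, so $\E\langle Z,\dot\Gamma X'\rangle=\frac12\langle\dot\Gamma,\Gamma-R\rangle$. Hence $e_t\coloneqq\langle\Sigma,R\rangle+\frac14\|\Gamma\|^2$ satisfies
\[
\dot e_t\le\tfrac12\langle\dot\Gamma,R\rangle-2\E\langle Z,\Gamma v'(X')\rangle\le C\big(\|v_t\|_{\rho_t}+\|v_t'\|_{\rho_t'}\big)e_t .
\]
Since $\|\Gamma\|\le C\,\W_2(\rho_t,\rho_t')$, the quantity $e_t$ is comparable to $\W_2^2(\rho_t,\rho_t')$. Gr\"onwall's lemma proves (iii) and uniqueness.

\subsubsection{Existence and convergence of the scheme}
Fix $T$, let $\tau\le1$, and consider $k\le\lceil T/\tau\rceil$. Constants below depend only on $\pi,\rho_0,T$. Write $\rho_k=\rho^\tau_k$, and let $\Sigma_k$ be its second moment matrix. Let $(X_{k-1},X_k)$ be an optimal coupling for which $K_k=\E X_{k-1}X_k^\T$ is symmetric positive semidefinite. Put
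\[
\Delta_k=X_k-X_{k-1},\qquad v_k(x)=\tau^{-1}\E[\Delta_k\,|\,X_k=x],\qquad S_k=\Sigma_k-K_k=\tau\int v_kx^\T d\rho_k .
\]

\underline{Step 1: a priori bounds.} Since $\E\Delta_k\Delta_k^\T=\Sigma_{k-1}+\Sigma_k-2K_k$, formula \eqref{eq:cost} becomes
\[
\IGW^2(\rho_{k-1},\rho_k)=\tfrac12\|\Sigma_k-\Sigma_{k-1}\|^2+\tfrac12\big\langle\Sigma_{k-1}+\Sigma_k+2K_k,\ \E\Delta_k\Delta_k^\T\big\rangle ,
\]
and both terms are nonnegative. Minimality gives $\sH(\rho_k)\le\sH(\rho_0)$ and $\sum_k\IGW^2(\rho_{k-1},\rho_k)\le2\tau\sH(\rho_0)$.

By the first term and Cauchy--Schwarz, $\Sigma_k\preceq CI$. Lemma \ref{lem:spec} gives $\Sigma_k\succeq C^{-1}I$. The second term then yields
\begin{equation}\label{eq:apriori}
\sum_k\E|\Delta_k|^2\le C\tau,\qquad\|S_k\|\le C\sqrt\tau,\qquad\sum_k\|S_k\|\le C .
\end{equation}
In particular, $K_k\succeq C^{-1}I$ for small $\tau$.

\underline{Step 2: optimality condition.} Let $\xi\in C_c^\infty(\Omega;\R^d)$. Compare $\rho_k$ with the law of $X_k+s\xi(X_k)$, and bound its IGW distance to $\rho_{k-1}$ by the cost of the coupling with $X_{k-1}$. Differentiating at $s=0$ and using \eqref{eq:cost}, we obtain
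\[
\int\big(\langle\nabla V,\xi\rangle-\dv\xi\big)\,d\rho_k=-\frac2\tau\,\E\big\langle\xi(X_k),\Sigma_kX_k-K_kX_{k-1}\big\rangle .
\]
Since $\Sigma_kX_k-K_kX_{k-1}=K_k\Delta_k+S_kX_k$, it follows that $\rho_k\in\cD$ and
\begin{equation}\label{eq:EL}
w_{\rho_k}=-2K_kv_k-2\tau^{-1}S_kx .
\end{equation}

\underline{Step 3: tails.} For $r>0$, let $\psi(x)=\int_0^{|x|^2}\min\{s/r,1\}\,ds$. This function is convex, and its gradient is a Lipschitz field that is a nonnegative multiple of $x$. Also,
\[
|x||\nabla\psi|\le4\psi,\qquad\nabla^2\psi\preceq6r^{-1}|x|^2I .
\]
Lemma \ref{lem:ibp} applies to $\xi=K_k^{-1}\nabla\psi$. By convexity and \eqref{eq:EL},
\begin{align*}
\int\psi\,d\rho_k-\int\psi\,d\rho_{k-1}&\le\tau\int\langle\nabla\psi,v_k\rangle\,d\rho_k=-\int\Big\langle\xi,\frac\tau2w_{\rho_k}+S_kx\Big\rangle d\rho_k\\
&\le\frac{C\tau}r+C\|S_k\|\int\psi\,d\rho_k .
\end{align*}
For small $\tau$, \eqref{eq:apriori} and the discrete Gr\"onwall lemma give $\int\psi\,d\rho_k\le C\big(\int\psi\,d\rho_0+1/r\big)$. The right side tends to zero as $r\to\infty$, and $\psi\ge|x|^2/2$ on $\{|x|^2\ge r\}$. Thus $|x|^2$ is uniformly integrable, and all the $\rho_k^\tau$ lie in one $\W_2$-compact set.

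\underline{Step 4: passage to the limit.} By \eqref{eq:apriori}, $\W_2^2(\bar\rho^\tau_s,\bar\rho^\tau_t)\le C(|t-s|+\tau)$. So every sequence $\tau\to0$ has a subsequence along which $\bar\rho^\tau$ converges uniformly in $\W_2$ to a continuous curve $\rho$ with $\sH(\rho_t)\le\sH(\rho_0)$.

We use bars for the other piecewise constant interpolations. We have $\int_0^T\|\bar v^\tau_t\|_{\bar\rho^\tau_t}^2dt\le C$. By \cite[Theorem 5.4.4]{AGS}, we may therefore assume that $\bar v_t^\tau\bar\rho_t^\tau\,dt\to v_t\rho_t\,dt$ weakly, with $\int_0^T\|v_t\|^2_{\rho_t}dt\le C$. By Step 3 and Cauchy--Schwarz, this convergence extends to continuous test fields of linear growth. For $g\in C_c^\infty(\R^d)$,
\[
\int g\,d\rho_k-\int g\,d\rho_{k-1}=\tau\int\langle\nabla g,v_k\rangle\,d\rho_k+O\big(\E|\Delta_k|^2\big),
\]
so $(\rho_t,v_t)$ solves the continuity equation.

Furthermore, $\bar K_t^\tau\to\Sigma_{\rho_t}$ uniformly. The symmetric matrices $\tau^{-1}\bar S_t^\tau$ converge weakly in $L^2(0,T)$ to $\int v_tx^\T d\rho_t$, which is therefore symmetric. Finally, the entropy bound makes the densities $d\bar\rho_t^\tau/d\pi$ uniformly integrable. Hence $\int f\,d\bar\rho^\tau_t\to\int f\,d\rho_t$ for bounded measurable $f$, including $f=\langle\nabla V,\xi\rangle$ with $\xi\in C_c^\infty(\Omega;\R^d)$.

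We can now pass to the limit in \eqref{eq:EL}, written in the form \eqref{eq:score} and integrated against test functions of $t$. Using a countable dense family of fields $\xi$, we conclude that $\rho_t\in\cD$ and $w_{\rho_t}=-\cL_{\rho_t}[v_t]$ for a.e.\ $t$. A diagonal argument in $T$ gives a flow on $[0,\infty)$. By uniqueness, the whole family $\bar\rho^\tau$ converges to it. \qed

\section{Proofs for Section \ref{sec:main}}\label{sec:pf2}

\subsection{Proof of Theorem \ref{thm:SDE}}
First freeze the coefficients of \eqref{eq:SDE} at $\mu_t=\rho_t$. Then \eqref{eq:FPE} is the forward equation of this SDE. By \eqref{eq:radial} and Lemma \ref{lem:ibp}, $\int|\nabla V|\,d\rho_t\le C+\tr M_t$. Thus the coefficients are integrable with respect to $\rho_t\,dt$ on bounded intervals. Under this condition, the superposition principle \cite[Theorem 2.5]{Tre} provides a weak solution $X$ with marginals $\rho_t$.

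Define $G_t$ by
\begin{equation}\label{eq:G}
\dot G_t=\tfrac12G_t\Sigma_t^{-1}\dot\Sigma_t=-G_t\Sigma_t^{-1}B_{\rho_t},\qquad G_0=\Sigma_0^{1/2}.
\end{equation}
The derivative of $G_t\Sigma_t^{-1}G_t^\T$ vanishes, so $G_t^\T G_t=\Sigma_t$. Hence $G_t\Sigma_t^{-1/2}$ is orthogonal, and $\widetilde W_t=\int_0^tG_s\Sigma_s^{-1/2}dW_s$ is a Brownian motion. The process $Y_t=G_tX_t$ satisfies
\begin{equation}\label{eq:Y2}
dY_t=-\tfrac12G_t^{-\T}\nabla V(G_t^{-1}Y_t)\,dt+d\widetilde W_t .
\end{equation}
The drift is minus a subgradient of a convex function of $Y_t$. So the distance between two solutions driven by the same noise is nonincreasing. This proves pathwise uniqueness for the frozen equation, and strong existence follows from \cite{YW}.

Now let $\mu_t$ be the marginals of any solution of \eqref{eq:SDE} in the stated class. By It\^o's formula and \eqref{eq:score}, $(\mu_t,u_t)$ is admissible with $u_t=\Sigma_{\mu_t}^{-1}(B_{\mu_t}x-\frac12w_{\mu_t})$. The equation defining $B_{\mu_t}$ gives $\int u_tx^\T d\mu_t=-B_{\mu_t}$, and so $\cL_{\mu_t}[u_t]=-w_{\mu_t}$. Theorem \ref{thm:wp} yields $\mu_t=\rho_t$, which completes the proof of (i).

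For (ii), note that $\E Y_tY_t^\T=G_t\Sigma_tG_t^\T=(G_tG_t^\T)^2$. Therefore $O_t=G_t^{-1}P_t^{-1}$ is orthogonal. Since $\nabla V(Oy)=O\nabla V(y)$ for orthogonal $O$, equation \eqref{eq:Y2} is \eqref{eq:Y}. \qed

\subsection{Proof of Proposition \ref{prop:LSI}}
We minimize the deficit in \eqref{eq:refined} jointly over $\rho$ and $b$, and show that the minimizing measure is $\pi$. We also write $a$ and $b$ for the diagonal matrices with entries $a_i=a(b_i)$ and $b_i$.

\underline{Step 1: reduction to a ball.} Let $g=d\rho/d\pi$, so that $\sqrt g\in H^1_{\rm loc}(\Omega)$. Let $U$ be a centered open ball with $\overline U\subset\Omega$ and $\rho(U)>0$. Let $V_\varepsilon$ be the sum of $\frac\varepsilon2|x|^2$ and a radial mollification of $V$ at scale $\varepsilon$. Replace $\pi$ by $\pi'\propto e^{-V_\varepsilon}\mathbf 1_U$ and $\rho$ by $\rho'\propto g\pi'$. The field $w=\nabla\log g$ is unchanged, and all terms of \eqref{eq:refined} converge as $\varepsilon\to0$ and then $U\uparrow\Omega$.

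We may thus assume that $\pi$ lives on $U$, that $V$ is radial and smooth on $\overline U$, and that $\nabla^2V\succeq(1+\varepsilon)I$. For $\rho=f^2\pi$, with $f\in H^1(U)$ and $\int f^2d\pi=1$, the deficit is
\[
\cE(f,b)=\int\Big(2\langle\nabla f,a\nabla f\rangle-2f\langle bx,\nabla f\rangle-f^2\log f^2\Big)d\pi+\sum_ic(b_i).
\]
It suffices to prove that $\cE\ge0$ for $b\in[-\frac12,\bar b]^d$, where $\bar b>0$ is arbitrary.

\underline{Step 2: a minimizer.} Jensen's and Sobolev's inequalities give $\int f^2\log f^2d\pi\le C+C\log(1+\|\nabla f\|_\pi)$. So $\cE$ is coercive. By Rellich's theorem it has a minimizer $(f,b)$, and we may take $f\ge0$.

Let $\sigma_i$ be the reflection in the $i$th coordinate. Replace $f$ by $\max\{f,f\circ\sigma_i\}$ on $\{x_i>0\}$ and by $\min\{f,f\circ\sigma_i\}$ on $\{x_i<0\}$. The new function is in $H^1(U)$. Its norm in $L^2(\pi)$ and the value of $\cE$ are unchanged, because the integrands are invariant under $\sigma_i$. We do this for $i=1,\dots,d$ in turn. Each operation preserves the orderings obtained earlier, so that finally
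\begin{equation}\label{eq:polar}
f(x)\ge f(\sigma_ix)\qquad\text{whenever }x_i>0,\quad i=1,\dots,d .
\end{equation}

The minimizer is smooth and positive on $\overline U$, by a standard argument (cf.\ \cite{R1}). Indeed, $\psi=fe^{-V/2}$ is a weak solution of
\[
2\dv(a\nabla\psi)=(q_1-\log\psi^2)\psi\ \text{ in }U,\qquad\langle\nu,a\nabla\psi\rangle=q_2\psi\ \text{ on }\partial U .
\]
Here $q_1,q_2$ are smooth and $\nu$ is the outer normal. The nonlinearity is subcritical, so elliptic regularity gives $\psi\in C^2(\overline U)$. After a linear change of variables, $\Delta\psi\le\omega(\psi)$ with $\omega(s)=Cs(1+\log_+(1/s))$. This function is nondecreasing, and $\int_0^1(s\omega(s))^{-1/2}ds=\infty$. By V\'azquez's maximum principle \cite{Vaz}, $\psi>0$ in $U$, and the conormal derivative is nonzero at any boundary zero of $\psi$. The boundary condition excludes such zeros. Hence $\psi>0$ on $\overline U$, and $\psi$ is smooth.

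From now on, $\E$, $\Var$, and $\Cov$ refer to the minimizing measure $\rho=f^2\pi$, and $w=\nabla\log f^2$. Integration by parts gives
\[
\E w_i=\E\,\partial_iV+\int_{\partial U}\nu_i\rho,\qquad\E x_iw_i=\E\,x_i\partial_iV-1+\int_{\partial U}x_i\nu_i\rho .
\]
Together with \eqref{eq:radial} and \eqref{eq:polar}, this yields
\begin{equation}\label{eq:signs}
\E w_i\ge\E x_i\ge0,\qquad\E x_i^2\le1+\E x_iw_i .
\end{equation}

\underline{Step 3: first and second variations.} Put
\[
\eta=aw-bx,\qquad F=\tfrac12\langle w,aw\rangle-\langle bx,w\rangle-\log f^2 .
\]
Let $\varphi\in C^\infty(\overline U)$ satisfy $\E\varphi=0$. Replacing $\rho$ by $(1+s\varphi)\rho$ changes $\cE$ by
\[
s\,\E\big[\varphi F+\langle\nabla\varphi,\eta\rangle\big]+\frac{s^2}2\,\E\big[\langle\nabla\varphi,a\nabla\varphi\rangle-\varphi^2\big]+O(s^3).
\]
Write $\dv_\rho\eta=\rho^{-1}\dv(\rho\eta)$. The first-order term vanishes, so $\dv_\rho\eta-F$ is constant and $\langle\eta,\nu\rangle=0$ on $\partial U$. In particular, with $D$ denoting the Jacobian,
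\begin{equation}\label{eq:first}
\nabla\dv_\rho\eta=\nabla F=(Dw)\eta-(I+b)w .
\end{equation}
The second-order term is nonnegative, which gives the Poincar\'e inequality
\begin{equation}\label{eq:second}
\Var\varphi\le\E\langle\nabla\varphi,a\nabla\varphi\rangle\qquad\forall\,\varphi\in C^\infty(\overline U).
\end{equation}

\underline{Step 4: Bochner's formula.} We have $-\nabla^2\log\rho=\nabla^2V-Dw$. Direct differentiation and \eqref{eq:first} give
\begin{align*}
\dv_\rho\big((D\eta)\eta\big)&=\tr\big((D\eta)^2\big)+\langle\eta,\nabla\dv_\rho\eta\rangle+\langle\eta,(\nabla^2V-Dw)\eta\rangle\\
&=\tr\big((D\eta)^2\big)+\langle\eta,\nabla^2V\eta\rangle-\langle\eta,(I+b)w\rangle .
\end{align*}
On $\partial U$, differentiating $\langle\eta,x\rangle=0$ along the tangent field $\eta$ gives $\langle(D\eta)\eta,x\rangle=-|\eta|^2$. So the left side has nonpositive expectation.

Since $Dw$ is symmetric, $a_i\,\partial_i\eta_j=a_j\,\partial_j\eta_i$. Therefore $\tr((D\eta)^2)=\sum_ia_i^{-1}\langle\nabla\eta_i,a\nabla\eta_i\rangle$. Applying \eqref{eq:second} to each $\eta_i$, we arrive at
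\begin{equation}\label{eq:bochner}
\varepsilon\,\E|\eta|^2+\sum_i\beta_i\le0,\qquad\beta_i\coloneqq\frac{\Var\eta_i}{a_i}+\E\big[\eta_i\big(\eta_i-(1+b_i)w_i\big)\big].
\end{equation}

\underline{Step 5: each $\beta_i$ is nonnegative.} This step uses optimality in $b_i$. Fix $i$ and drop it from the notation, so that $x,w,\eta,a,b$ are scalars.

\emph{Case $b>0$.} Here $a=1+2b$. Put $p=2b/a=1-1/a$ and $u=w-px$. Then $\eta=au+bx$ and $\eta/a+\eta-(1+b)w=(1+b)u$. Hence
\begin{equation}\label{eq:beta}
\beta=(1+b)\big(a\,\E u^2+b\,\E xu\big)-\frac1a\big(a\,\E u+b\,\E x\big)^2 .
\end{equation}
In terms of $u$, the inequalities \eqref{eq:signs} read
\[
0\le\E x\le a\,\E u,\qquad a^{-1}\E x^2\le1+\E xu .
\]
Decreasing $b$ is allowed, so $\partial_b\cE\le0$. Since $c'(b)=p$, this gives
\begin{align*}
0\ge\E w^2-\E xw+p&=\E u^2+(2p-1)\E xu+p\big(1-a^{-1}\E x^2\big)\\
&\ge\E u^2-a^{-1}\E xu .
\end{align*}
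Thus $\E xu\ge a\,\E u^2$. Also, $0\le a\,\E u+b\,\E x\le a(1+b)\E u$. Inserting both bounds in \eqref{eq:beta} gives $\beta\ge a(1+b)^2\Var u\ge0$.

\emph{Case $b\le0$.} Here $a=1$ and $\eta=w+|b|x$, so
\[
\beta=\Var\eta+|b|\,\E\big[\eta\big(\eta+(1-|b|)x\big)\big].
\]
If $b=0$, we are done. Suppose that $b<0$. By \eqref{eq:signs}, $\E\eta\ge0$ and $\E x\ge0$. With $q=-\Cov(\eta,x)$, it follows that
\[
\beta\ge(1+|b|)\Var\eta-|b|(1-|b|)\,q .
\]
Increasing $b$ is allowed, so $\partial_b\cE\ge0$, that is, $\E xw\le-2|b|$. By \eqref{eq:signs}, $\Var x\le1$ and
\[
q=-\E xw+\E x\,\E w-|b|\Var x\ge|b| .
\]
Consequently, $\Var\eta\ge q^2/\Var x\ge|b|q$, and $\beta\ge2b^2q\ge0$.

\underline{Step 6: conclusion.} Step 5 and \eqref{eq:bochner} force $\eta=0$. Then \eqref{eq:first} gives $(I+b)w=0$, so $w=0$ and $f\equiv1$. The minimum of $\cE$ is therefore $\sum_ic(b_i)\ge0$. \qed

\subsection{Proof of Theorem \ref{thm:LSI}}
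The dilation $x\mapsto\sqrt\alpha\,x$ preserves $\sH$ and divides $\sD$ by $\alpha^2$, so we may assume that $\alpha=1$. Drop the subscript $\rho$. By Lemma \ref{lem:ibp}, $0\prec\Sigma\preceq I+M$. Thus $A=\Sigma^{-1}$ and $A_1=(I+M)^{-1}$ satisfy $A\succeq A_1\succ0$.

Let $\delta(A)=\frac12\tr(AJ)-\frac14\tr((AM)^2)$, so that $\sD=\delta(A)$. Then
\[
\delta(A)-\delta(A_1)=\tfrac12\big\langle A-A_1,\ J-\tfrac12M(A+A_1)M\big\rangle\ge0,
\]
because $J\succeq MAM\succeq MA_1M$ by \eqref{eq:schur}.

Choose an eigenbasis of $M$, with eigenvalues $m_i>-1$. Put $\kappa_i=J_{ii}-m_i^2/(1+m_i)$, which is nonnegative since $J\succeq MA_1M$. We have shown that
\[
\sD\ge\delta(A_1)=\sum_iD_i,\qquad D_i\coloneqq\frac{\kappa_i}{2(1+m_i)}+\frac{m_i^2}{4(1+m_i)^2}.
\]
Proposition \ref{prop:LSI} with $b_i=m_i/2$ gives $\sH(\rho)\le\sum_iH_i$, where
\[
H_i=\begin{cases}h(m_i)+\frac12(1+m_i)\kappa_i,&m_i\ge0,\\[2pt]\frac12\kappa_i+(1-m_i^2)\dfrac{m_i^2}{4(1+m_i)^2},&m_i<0.\end{cases}
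\]
If $m_i\ge0$, the tangent line to the concave function $\Theta$ at $h(m_i)$ gives
\[
\Theta(H_i)\le h'(m_i)^2+\frac1{(1+m_i)^2}\cdot\frac{(1+m_i)\kappa_i}2=D_i .
\]
If $m_i<0$, then $0\le H_i\le D_i$, so again $\Theta(H_i)\le D_i$. Monotonicity and subadditivity give $\Theta(\sH(\rho))\le\sum_i\Theta(H_i)\le\sD(\rho)$. \qed

\subsection{Proofs of Theorem \ref{thm:opt} and Corollary \ref{cor:T}}
Let $\zeta_t=h^{-1}(\sH(\rho_t))$. Once $\zeta_t$ vanishes, the flow stays at $\pi$. Before that time, \eqref{eq:diss} and Theorem \ref{thm:LSI} give
\begin{equation}\label{eq:zeta}
-\dot\zeta_t=\frac{\sD(\rho_t)}{h'(\zeta_t)}\ge\alpha\sqrt{\sD(\rho_t)}\ge\alpha^2h'(\zeta_t).
\end{equation}
Hence $\frac d{dt}(\zeta_t+\log\zeta_t)\le-\alpha^2/2$, and so $\zeta_t\le z_t$. The entropy bounds follow, since $h(z)\le z^2/4$ and $z_t\le z_0e^{z_0-\alpha^2t/2}$.

Next, let $Z$ and $Z'$ be independent copies of the process in (F4). By \eqref{eq:diss},
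\[
\E\Big|\frac d{dt}\langle Z_t,Z_t'\rangle\Big|^2=2\int\langle v_t,\Sigma_tv_t\rangle\,d\rho_t+\tfrac12\|\dot\Sigma_t\|^2=\sD(\rho_t).
\]
Minkowski's inequality and \eqref{eq:zeta} give $\IGW(\rho_0,\rho_t)\le\int_0^t\sqrt{\sD(\rho_s)}\,ds\le\zeta_0/\alpha$. By Pinsker's inequality, $\rho_t\to\pi$ weakly. Lower semicontinuity then yields $\IGW(\rho_0,\pi)\le\zeta_0/\alpha$. Since $\rho_0$ is an arbitrary measure of finite entropy, this proves Corollary \ref{cor:T}. Applied to $\rho_t$, the corollary gives $\IGW(\rho_t,\pi)\le z_t/\alpha$.

For the equality case, let $\pi=\cN(0,\alpha^{-1}I)$ and $\rho_t=\cN(0,\alpha^{-1}(I+z_te_1e_1^\T))$. This curve has velocity $v_t=\frac{\dot z_t}{2(1+z_t)}x_1e_1$, and
\[
\cL_{\rho_t}[v_t]=\frac{2\dot z_t}\alpha\,x_1e_1,\qquad w_t=2\alpha h'(z_t)\,x_1e_1 .
\]
Because $\dot z_t=-\alpha^2h'(z_t)$, it is the IGW gradient flow, and $\sH(\rho_t)=h(z_t)$. Every coupling of $(\rho_t,\pi)$ satisfies $\alpha KK^\T\preceq\Sigma_t$. So \eqref{eq:cost} gives $\IGW(\rho_t,\pi)\ge\|\Sigma_t-\alpha^{-1}I\|=z_t/\alpha$. \qed

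\subsection{Proof of Theorem \ref{thm:gen}}
We first show that $L<\infty$. This is clear if $\Omega$ is bounded, so let $\Omega=\R^d$. Convexity of $V$ and integrability of $e^{-V}$ give $\langle x,\nabla V(x)\rangle\ge c_1|x|-c_2$ with $c_1>0$. Below, constants depend only on $\pi$.

Fix $T$, and set $\ell^2=\max_{t\le T}\lambda_{\max}(\Sigma_t)$, $\varepsilon=c_1/(2d)$, and $\Phi(y)=\cosh(\varepsilon|y|/\ell)$. For $t\le T$, we have $|G_t^{-1}y|\ge r\coloneqq|y|/\ell$. Thus the generator $\mathcal A_t$ of \eqref{eq:Y2} satisfies
\[
2\ell^2\mathcal A_t\Phi\le d\varepsilon^2\cosh(\varepsilon r)-\varepsilon\Big(c_1-\frac{c_2}r\Big)\sinh(\varepsilon r)\le c_3(c_4-\Phi),
\]
with $c_3,c_4>0$. It\^o's formula and localization give $\E[\Phi(Y_t)\,|\,Y_0]\le\Phi(Y_0)+c_4$. Since $s\mapsto\cosh\sqrt s$ is convex, Jensen's inequality yields $\E[|Y_t|^2\,|\,Y_0]\le(|Y_0|+C\ell)^2$. As $\E|Y_t|^2=\|\Sigma_t\|^2$, we obtain $\ell^4\le2\|\Sigma_0\|^2+C\ell^2$. This bounds $\ell$ independently of $T$.

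By \eqref{eq:schur} and \eqref{eq:diss}, $\frac d{dt}\sH(\rho_t)\le-\tr J_{\rho_t}/(4L)$. Under the log-Sobolev inequality, this gives the exponential bound. In general, (F1) with $\rho'=\pi$ gives $\sH(\rho_t)^2\le\W_2^2(\rho_t,\pi)\tr J_{\rho_t}$, and $\W_2(\rho_t,\pi)$ is bounded because $L<\infty$. Hence $\frac d{dt}\sH(\rho_t)\le-c\,\sH(\rho_t)^2$ for some $c>0$, and $\sH(\rho_t)=O(1/t)$.

Finally, suppose that $\pi$ is $\alpha$-strongly log-concave. Then $\frac d{dt}\Sigma_t^2\preceq I-\alpha\Sigma_t$ by \eqref{eq:flow} and Lemma \ref{lem:ibp}. Testing with a top eigenvector gives $\frac d{dt}\lambda_{\max}(\Sigma_t)^2\le1-\alpha\lambda_{\max}(\Sigma_t)$ for a.e.\ $t$. This proves the last claim. \qed

\section{Discussion and Concluding Remarks}\label{sec:disc}

The IGW gradient flow of relative entropy is well posed for every rotationally invariant log-concave target. Under strong log-concavity, the Gaussian flow is exactly the slowest one, as it is in the Wasserstein geometry. The comparison profile $\Theta$ is nonlinear and bounded. This reflects the fact that the entropy of a very wide Gaussian initially decreases only linearly in time.

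Several questions remain. Theorem \ref{thm:SDE} assumes full support; for a target supported on a ball we expect a reflected version of \eqref{eq:SDE}, but we have not proved this. Theorem \ref{thm:wp} gives no rate in $\tau$, whereas \cite{K} obtains a short-time rate in $\IGW$ for the Gaussian. We have also not treated the other $f$-divergences proposed in \cite{K}. Our uniqueness argument relies mainly on displacement convexity with respect to every Euclidean norm, so it may be useful there.

\end{document}
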